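\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3.2cm,right=3.2cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NP}{\textbf{NP}}
\newcommand{\coNP}{\textbf{co-NP}}

\begin{document}

\title[Knot genus and the first Betti number]{The computational complexity of knot genus in 3-manifolds with bounded first Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that deciding whether a knot in a triangulated closed orientable 3-manifold has genus at most $g$ is in \coNP, provided only that the first Betti number of the manifold is bounded. We also construct closed 3-manifolds with $t$ tetrahedra and first Betti number two whose Thurston norm balls have $t^{\Omega(\log t)}$ vertices. These results answer three questions of Lackenby and Yazdi. With no bound on the Betti number, we show that the rational genus problem is still in $\NP\cap\coNP$, and that deciding whether a 3-manifold fibres over the circle is \NP-hard.
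\end{abstract}

\maketitle

\section{Introduction}

The \emph{genus} $g(K)$ of a knot $K$ in a compact orientable 3-manifold $M$ is the least genus of a connected embedded orientable surface with boundary $K$. It is infinite when no such surface exists. Agol, Hass and Thurston \cite{AHT} proved that deciding whether $g(K)\le g$ is \NP-complete when a triangulation of $M$ is part of the input. So lower bounds for the genus cannot always be certified efficiently, unless $\NP=\coNP$.

There are settings in which they can. Lackenby \cite{Lac} showed that the problem is in \coNP\ for knots in rational homology spheres. Lackenby and Yazdi \cite{LY} showed the same for knots in any one fixed orientable manifold with empty or toroidal boundary, the knot being drawn in a fixed surgery diagram. They asked what happens when $M$ may vary and only its first Betti number $b_1(M)$ is bounded \cite[Section 1.2]{LY}.

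\medskip
\noindent\textbf{Problem}: \textsc{Knot genus in 3-manifolds with $b_1\le B$}.\\
\emph{Input}: A triangulation of a compact orientable 3-manifold $M$ with empty or toroidal boundary and $b_1(M)\le B$, a simplicial knot $K$ in its interior, and an integer $g\ge0$.\\
\emph{Input size}: The number of tetrahedra plus the number of binary digits of $g$.\\
\emph{Question}: Is $g(K)\le g$?
\medskip

\begin{thm}\label{main}
For every $B$, \textsc{Knot genus in 3-manifolds with $b_1\le B$} lies in $\NP\cap\coNP$. Moreover, for an input of size $n$ with $b_1(M)=b$, the inequality $g(K)>g$ has a certificate of length $2^b n^{O(1)}$ that can be checked in time $(b+2)^{O(b)}n^{O(1)}$. The implied constants are absolute.
\end{thm}

The problem therefore stays in \coNP\ even when $b_1(M)=O(\log n/\log\log n)$. Some restriction of this kind is needed: padding the instances of \cite{AHT} shows that the problem is \NP-hard when $b_1(M)\le n^\epsilon$, for any $\epsilon>0$. Theorem \ref{main} contains the knot genus theorems of \cite{LY}. It also covers a fixed manifold presented by an arbitrary triangulation, a case left open at the end of that paper.

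The method of \cite{LY} is to list the whole Thurston norm ball of the knot exterior. Lackenby and Yazdi asked whether this ball can have superpolynomially many vertices when $b_1$ is bounded \cite[Section 1.2]{LY}. It can, even in dimension two.

\begin{thm}\label{vertices}
There is a constant $c>0$ such that, for arbitrarily large $t$, there is a closed orientable irreducible 3-manifold $M$ with $b_1(M)=2$ and a triangulation with $t$ tetrahedra, whose Thurston norm ball is a polygon with at least $t^{c\log t}$ vertices.
\end{thm}

They also proved that computing the norm ball for bounded $b_1$ is in \textbf{FNP} when a basis of cocycles is supplied in unary, and asked whether binary suffices \cite[end of Section 7]{LY}. A basis of polynomial binary size always exists, so Theorem \ref{vertices} settles this as well.

\begin{cor}
With cocycles written in binary, the problem of listing the vertices of the Thurston norm ball of a 3-manifold with $b_1\le2$ can have output of superpolynomial length. In particular, it is not in \textbf{FNP}.
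\end{cor}

Our last two results need no bound on $b_1$. Let $M$ be closed, let $X$ be the exterior of $K$, let $\mu$ be a meridian and let $x$ denote the Thurston norm. The \emph{rational genus} of Calegari and Gordon \cite{CG} is
\[
\|K\|=\tfrac12\inf\{x(h) : h\in H^1(X;\mathbb{Q}),\ h(\mu)=1\}.
\]

\begin{thm}\label{rational}
Given a simplicial knot $K$ in an arbitrary triangulated closed orientable 3-manifold and a rational number $q$, the problem of deciding whether $\|K\|\le q$ lies in $\NP\cap\coNP$.
\end{thm}

Thus the hardness in \cite{AHT} depends on there being many unknown homology coordinates that are required to be integers. A large Betti number makes another basic problem hard.

\begin{thm}\label{fibring}
Deciding whether a triangulated closed orientable 3-manifold fibres over the circle is \NP-hard.
\end{thm}

Baroni \cite{Bar} has recently shown that fibredness is in \NP, so the problem is \NP-complete.

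\subsection{Ingredients of the proof}

(1) The only certificates from 3-manifold topology that we use are those of the following theorem \cite{Lac}.

\begin{thm}[Lackenby]\label{lackenby}
Given a triangulated compact orientable 3-manifold, an integral simplicial 1-cocycle $h$ and an integer $k$, both in binary, the problem of deciding whether $x(h)=k$ lies in \NP.
\end{thm}

\medskip
(2) The \emph{dual norm ball} is the set of linear functionals $e$ on $H^1(X;\R)$ satisfying $e(h)\le x(h)$ for all $h$. Its vertices can be certified one at a time, without any knowledge of the others.

\begin{thm}\label{certificate}
There is a polynomial-time verifier whose input is a triangulated compact orientable 3-manifold $X$, an integral functional $e$ on $H^1(X;\R)$ and a certificate, with the following properties.
\begin{enumerate}
\item If it accepts, then $e$ lies in the dual norm ball.
\item If $e$ is a vertex of the dual norm ball, then it accepts some certificate of polynomial length.
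\end{enumerate}
\end{thm}

\medskip
(3) Only a few vertices are needed for any one lower bound, because of the integer version of Helly's theorem \cite{Doi}, \cite[Theorem 16.5]{Sch}.

\begin{thm}[Doignon, Bell, Scarf]\label{doignon}
If a finite system of linear inequalities has no solution in $\Z^b$, then some subsystem of at most $2^b$ inequalities has none.
\end{thm}

Using this theorem to certify the integer minimum of a convex function is a known idea in optimisation \cite{BOW,BCCWW}. The use of integer programming in fixed dimension for knot genus, and of the integrality of the dual ball, comes from \cite{LY}.

\medskip
(4) For a finite connected graph $G$ with oriented edges and a class $h\in H^1(G;\R)$, put
\[
|h|_G=\min\Big\{\sum_e|a(e)| : a\text{ is a 1-cochain representing }h\Big\}.
\]
This is a norm. A \emph{graph with relations} is such a graph together with finitely many closed edge paths. Its \emph{size} is the number of edges plus the total length of the paths. Its \emph{solution space} $\Pi\subset H^1(G;\R)$ consists of the classes that vanish on all the paths. We deduce the following from the lower bound of Carstensen \cite{Car} and Mulmuley and Shah \cite{MS} for parametric shortest paths.

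\begin{thm}\label{graph}
For infinitely many $n$, there is a graph with relations of size $n^{O(1)}$ such that $\dim\Pi=2$ and the unit ball of $|\cdot|_G$ on $\Pi$ has $n^{\Omega(\log n)}$ vertices.
\end{thm}

\medskip
(5) Such a norm can be built into the Thurston norm of a 3-manifold, without creating any extra cohomology.

\begin{thm}\label{realise}
For every graph with relations of size $n$, there are a closed orientable irreducible 3-manifold $M$ triangulated with $n^{O(1)}$ tetrahedra, an isomorphism $H^1(M;\R)\cong\Pi$, an integer $N\ge1$ and a seminorm $y$ on $\Pi$, such that
\[
x_M(h)=N|h|_G+y(h)\qquad\text{for all }h\in\Pi.
\]
\end{thm}

The construction uses the octahedral link exteriors of Costantino and D.~Thurston \cite{CT}. The norm $|\cdot|_G$ is a close relative of Turaev's norm for 2-complexes \cite{Tur} and of the intersection norms studied by Cossarini and Dehornoy \cite{CD}. Sane \cite{Sane} has realised intersection norms as Thurston norms. Here we need to control $b_1$ and the number of tetrahedra simultaneously.

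\subsection{What is not proved}
We do not obtain a deterministic polynomial-time algorithm for knot genus. We show only that, for bounded $b_1$, the problem reduces in polynomial time to computing the Thurston norms of given classes (Theorem \ref{oracle}).

The manifolds of Theorems \ref{vertices} and \ref{fibring} contain essential tori, and we make no claim about hyperbolic examples. We also do not know whether the bound in Theorem \ref{vertices} can be made exponential. For our construction this is a question about planar projections of flow polytopes; compare \cite{HY}.

\section{Preliminaries}

All 3-manifolds are connected, and all numbers are written in binary.

\subsection{Thurston norm}\label{sec:norm}
For a compact orientable surface $S$, let $\chi_-(S)$ be the sum of $\max\{0,-\chi\}$ over its components. Let $X$ be a compact oriented 3-manifold. For $h\in H^1(X;\Z)$, the \emph{Thurston norm} $x(h)=x_X(h)$ is the least value of $\chi_-(S)$ over properly embedded oriented surfaces $S$ dual to $h$. Thurston \cite{Thu} proved that $x$ extends to a seminorm on $H^1(X;\R)$ and that the dual ball is a polytope with integral vertices. If $\mathcal E$ is its vertex set, then
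\begin{equation}\label{max}
x(h)=\max_{e\in\mathcal E}e(h).
\end{equation}

Suppose that $X$ is triangulated with $t$ tetrahedra. Cocycles $\phi_1,\dots,\phi_b$ forming a basis of $H^1(X;\Z)$ can be computed in polynomial time \cite{KB}. We write classes and functionals in this basis. The normal surface dual to $\phi_i$ meets each edge $\sigma$ in $|\phi_i(\sigma)|$ points. Hence we can compute an integer $m\ge1$ with $t^{O(1)}$ digits such that $x(\phi_i)\le m$ for all $i$. It follows that
\begin{equation}\label{bound}
|e(\phi_i)|\le m\qquad\text{for all }e\in\mathcal E\text{ and all }i.
\end{equation}

The norm is additive along tori \cite[Proposition 3.5]{EN}: if an irreducible manifold $M$ is cut along disjoint incompressible tori into pieces $M_j$, then
\begin{equation}\label{additive}
x_M(h)=\sum_j x_{M_j}(h|_{M_j}).
\end{equation}

\subsection{Linear and integer programming}\label{sec:ip}
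Let $P\subset\R^b$ be defined by rational linear inequalities, each of which is written with at most $s$ digits. We use the following facts.
\begin{enumerate}
\item If $P$ is non-empty, it contains a rational point with $(b+s)^{O(1)}$ digits. If it contains an integral point, it contains one with $(b+s)^{O(1)}$ digits. These bounds do not depend on the number of inequalities \cite[Sections 10.2 and 17.1]{Sch}.
\item If $P$ is empty, then some $b+1$ or fewer of the inequalities have no common solution. This is Helly's theorem.
\item If the inequalities are listed explicitly, with total length $\ell$, then one can decide whether $P$ is empty in time $\ell^{O(1)}$ \cite[Chapter 13]{Sch}. One can decide whether $P\cap\Z^b$ is empty in time $(b+2)^{O(b)}\ell^{O(1)}$, by Kannan's refinement \cite{Kan} of Lenstra's algorithm.
\end{enumerate}

For a graph $G$, linear programming duality gives
\begin{equation}\label{flow}
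|h|_G=\max\{h(c) : c\text{ is a real 1-cycle with }|c(e)|\le1\text{ for all }e\}.
\end{equation}
The incidence matrix of $G$ is totally unimodular \cite[Chapter 19]{Sch}. So this maximum is attained by an integral cycle. When $h$ is integral, the minimum defining $|h|_G$ is attained by an integral cochain.

\subsection{Parametric paths}\label{sec:paths}
A \emph{breakpoint} of a convex function on $\R$ is a point where it is not differentiable. A breakpoint of a convex function remains a breakpoint after another convex function is added. Likewise, adding a seminorm to a norm on $\R^2$ cannot reduce the number of corners of the unit ball.

The next result is due to Carstensen \cite{Car}, with the bound on the coefficients due to Mulmuley and Shah \cite{MS}. We have changed signs to turn shortest paths into longest ones.

\begin{thm}\label{carstensen}
For infinitely many $n$, there is a directed acyclic graph $D$ with at most $n$ vertices, a source $s$ and a sink $z$, together with integers $a_e,b_e$ of $O(\log^3n)$ digits on its edges, such that the convex function
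\[
p(\lambda)=\max\Big\{\sum_{e\in\gamma}(a_e+\lambda b_e) : \gamma\text{ is a directed path from }s\text{ to }z\Big\}
\]
has $n^{\Omega(\log n)}$ breakpoints.
\end{thm}

\section{Main Theorems}

We now deduce Theorems \ref{main}, \ref{vertices} and \ref{rational} from the ingredients listed above. The two complexity results are special cases of one statement.

\begin{thm}\label{general}
Consider an input of total length $n$ consisting of a triangulated compact orientable 3-manifold $X$, a rational system $Ah\le c$ of inequalities on $H^1(X;\R)$, and a rational number $k$. Put $b=b_1(X)$ and
\[
P=\{h\in H^1(X;\R) : Ah\le c,\ x(h)\le k\}.
\]
\begin{enumerate}
\item Deciding whether $P$ is non-empty lies in $\NP\cap\coNP$.
\item Deciding whether $P$ contains an integral class lies in \NP. If it contains none, this has a certificate of length $2^bn^{O(1)}$ that can be checked in time $(b+2)^{O(b)}n^{O(1)}$.
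\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{max}, $P$ is defined by the finite system
\begin{equation}\label{system}
Ah\le c,\qquad e(h)\le k\quad(e\in\mathcal E).
\end{equation}
This system may be very long, but by \eqref{bound} each inequality in it has $n^{O(1)}$ digits.

\medskip
\textbf{Step 1: Positive answers.} By Section \ref{sec:ip}(1), if $P$ has a point, or an integral point, then it has one with $n^{O(1)}$ digits. The certificate consists of this point $h$, the norm of the integral class obtained by clearing its denominators, and a certificate for that norm from Theorem \ref{lackenby}.

\medskip
\textbf{Step 2: Negative answers.} Suppose that $P$ has no integral point. Apply Theorem \ref{doignon} to \eqref{system}. This gives a set $\mathcal E'\subset\mathcal E$ with $|\mathcal E'|\le2^b$ such that
\[
P'=\{h : Ah\le c,\ e(h)\le k\text{ for all }e\in\mathcal E'\}
\]
has no integral point. The certificate consists of $\mathcal E'$ and, for each of its members, a certificate from Theorem \ref{certificate}. Its length is $2^bn^{O(1)}$.

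The verifier checks these certificates, and then uses Kannan's algorithm to check that $P'$ has no integral point. This takes time $(b+2)^{O(b)}n^{O(1)}$. If it accepts, then every listed functional satisfies $e\le x$. Hence $P\subset P'$, and $P$ has no integral point.

If $P$ is empty, use Helly's theorem instead. Then $|\mathcal E'|\le b+1$, and the emptiness of $P'$ is checked by linear programming. Since $b=O(n)$, this takes polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After a bounded number of barycentric subdivisions, we obtain a triangulation of the exterior $X$ of $K$ with $O(n)$ tetrahedra and a simplicial meridian $\mu$. We have $b_1(X)\le b_1(M)+1$. Put
\[
c(K)=\min\{x(h) : h\in H^1(X;\Z),\ h(\mu)=1,\ h|_{\partial M}=0\}.
\]
Such a class exists exactly when $K$ is null-homologous. Otherwise both $c(K)$ and $g(K)$ are infinite.

When it is finite, $c(K)$ is the Thurston complexity of $K$ in the sense of \cite{LY}. By \cite[Lemma 3.1]{LY}, as $\partial M$ is empty or toroidal, $g(K)=(c(K)+1)/2$ if $c(K)\ge1$, and $g(K)=0$ otherwise. So $g(K)\le g$ if and only if $c(K)\le\max\{2g-1,0\}$. The conditions on $h$ are linear equations that can be written down in polynomial time. Now apply Theorem \ref{general}(2).
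\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
By \eqref{max}, the infimum defining $\|K\|$ is the value of a rational linear program, so it is attained if it is finite. Apply Theorem \ref{general}(1) with the equation $h(\mu)=1$ and $k=2q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vertices}]
Apply Theorem \ref{realise} to the graphs of Theorem \ref{graph}. The resulting manifold has $b_1=2$ and $t\le n^{O(1)}$ tetrahedra. Its Thurston norm is the sum of the norm $N|\cdot|_G$ and a seminorm. So its unit ball is a compact polygon, and by Section \ref{sec:paths} this polygon has $n^{\Omega(\log n)}$ vertices. That number is at least $t^{c\log t}$ for a suitable $c>0$. As it is unbounded, so is $t$.
\end{proof}

\section{Certifying a vertex of the dual norm ball}

\begin{proof}[Proof of Theorem \ref{certificate}]
The certificate is an integral class $h$, together with certificates from Theorem \ref{lackenby} for the $2b+1$ equations
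\begin{equation}\label{cross}
x(h)=e(h),\qquad x(h\pm\phi_i)=e(h)\pm e(\phi_i)\quad(1\le i\le b).
\end{equation}

Suppose that these hold. Choose $e'\in\mathcal E$ with $e'(h)=x(h)$. Then
\[
x(h)\pm e'(\phi_i)=e'(h\pm\phi_i)\le x(h\pm\phi_i)=x(h)\pm e(\phi_i).
\]
Taking both signs gives $e'(\phi_i)=e(\phi_i)$ for each $i$. So $e=e'$, which proves (1).

Now let $e\in\mathcal E$. As $e$ is a vertex, some class takes a strictly larger value on $e$ than on every other vertex. After scaling, this class satisfies
\begin{equation}\label{margin}
(e-e')(h)\ge2m\qquad\text{for all }e'\in\mathcal E-\{e\}.
\end{equation}
By \eqref{bound} and Section \ref{sec:ip}(1), this system has a rational solution with polynomially many digits. Multiplying by its denominators, we obtain an integral solution $h$ with polynomially many digits. Since $|(e-e')(\phi_i)|\le2m$, the maximum in \eqref{max} is attained by $e$ at $h$ and at each $h\pm\phi_i$. Hence \eqref{cross} holds, which proves (2).
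\end{proof}

A similar argument finds the relevant vertices deterministically from values of the norm.

\begin{thm}\label{oracle}
For fixed $B$, \textsc{Knot genus in 3-manifolds with $b_1\le B$} can be solved in polynomial time with an oracle that returns the Thurston norm of a given integral class in the knot exterior.
\end{thm}

\begin{proof}
Given an integral class $h_0$, put $R=4m+1$ and
\[
h=R^{b+1}h_0+\sum_{i=1}^bR^i\phi_i.
\]
Let $e\in\mathcal E$ maximise $(e(h_0),e(\phi_b),\dots,e(\phi_1))$ lexicographically, so that $e(h_0)=x(h_0)$. For $e'\ne e$, the leading non-zero term of $(e-e')(h)$ is at least $R^j$ for some $j\ge1$. The lower terms have total absolute value at most $2mR^j/(R-1)=R^j/2$. So \eqref{margin} holds, and we can compute $e(\phi_i)=x(h+\phi_i)-x(h)$.

We therefore have a polynomial-time separation oracle for the polyhedron \eqref{system}. In fixed dimension, one can decide in polynomial time whether a polyhedron contains an integral point, given such an oracle and a bound on the length of each defining inequality \cite[Section 6.7]{GLS}.
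\end{proof}

\section{A graph norm with many vertices}

\begin{proof}[Proof of Theorem \ref{graph}]
Take $D$ and $p$ from Theorem \ref{carstensen}. We may assume that $D$ is connected. Every breakpoint of $p$ lies in the interior of $I=[-\Lambda,\Lambda]$, where $\Lambda=1+\sum_e|a_e|$. Choose an integer $R$, with polynomially many digits, such that
\[
R>2\sum_e|a_e+\lambda b_e|\qquad\text{for all }\lambda\in I.
\]

\medskip
\textbf{Step 1: From paths to cycles.} Form $D^+$ from $D$ by adding an edge $o$ from $z$ to $s$. Form $G_0$ from $D^+$ by adding, for each edge $e$, a parallel edge $e'$ with the same direction. Define integral cochains by
\begin{align*}
\alpha(e)&=a_e,&\alpha(o)&=R,&\alpha(e')&=4R,\\
\beta(e)&=b_e,&\beta(o)&=0,&\beta(e')&=0.
\end{align*}
In the first column $e$ is an edge of $D$, and in the last it is an edge of $D^+$.

Fix $\lambda\in I$, and let $c$ be an integral cycle attaining the maximum in \eqref{flow} for $\alpha+\lambda\beta$. On any cycle allowed in \eqref{flow}, the edges of $D$ contribute less than $R/2$ in absolute value, and $o$ contributes at most $R$. There is an allowed cycle equal to $1$ on every $e'$, namely the one equal to $-1$ on $D^+$. Lowering the value on some $e'$ loses at least $4R$. So $c(e')=1$ for all $e'$.

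It follows that $c+1$ is a cycle on $D^+$ with values in $[0,2]$, and every such cycle is allowed. The value $c(o)=1$ is possible, by using a directed path from $s$ to $z$. Lowering it loses at least $R$, which the edges of $D$ cannot make up. So $c(o)=1$.

Now $(c+1)/2$ restricts to a unit flow in $D$ from $s$ to $z$. Since $D$ is acyclic, this is a convex combination of directed paths from $s$ to $z$. Conversely, every such path gives an allowed cycle. Therefore
\[
|\alpha+\lambda\beta|_{G_0}=2p(\lambda)+(\text{an affine function of }\lambda)\qquad(\lambda\in I).
\]
For large $n$ this has more than one breakpoint, so $[\alpha]$ and $[\beta]$ span a plane $\Pi_0\subset H^1(G_0;\R)$. The unit ball of $|\cdot|_{G_0}$ on $\Pi_0$ has $n^{\Omega(\log n)}$ vertices.

\medskip
\textbf{Step 2: Defining the plane by short relations.} Choose a base vertex and a spanning tree of $G_0$. These give closed paths $z_1,\dots,z_q$ of polynomial length that form a basis of $H_1(G_0)$. The plane $\Pi_0$ is defined by $q-2$ equations
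\begin{equation}\label{plane}
\sum_i n_{ki}\,h(z_i)=0,
\end{equation}
whose non-zero coefficients are, up to sign, $2\times2$ minors of the matrix $(\alpha(z_i),\beta(z_i))_i$. So $|n_{ki}|<2^d$, where $d=n^{O(1)}$.

Form $G$ by attaching a loop $z_{i,j}$ at the base vertex for all $1\le i\le q$ and $1\le j\le d$. Put $z_{i,0}=z_i$, and impose the relations $z_{i,j}^{-1}z_{i,j-1}^2$. These force $h(z_{i,j})=2^jh(z_i)$. Using binary expansions, each equation in \eqref{plane} can now be imposed by a product of at most $qd$ paths $z_{i,j}^{\pm1}$. Add these products to the list of relations.

The resulting graph with relations has size $n^{O(1)}$. Restriction to $G_0$ is an isomorphism from its solution space $\Pi$ to $\Pi_0$. Coboundaries vanish on loops, so
\[
|h|_G=\big|h|_{G_0}\big|_{G_0}+\sum_{i}\sum_{j\ge1}|h(z_{i,j})|.
\]
The last term is a seminorm, so no vertices are lost.
\end{proof}

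\section{From graphs to 3-manifolds}

In this section we prove Theorem \ref{realise}. We first pass to a 4-valent graph, then build a link exterior from it, and finally close up the boundary.

\subsection{Woven graphs}
A \emph{turn} in a graph is an unordered pair of distinct half-edges at a vertex. A \emph{woven graph} is a connected 4-valent graph $\Gamma$ together with a family of immersed closed edge paths, called \emph{strands}, that between them pass through each turn exactly once. The strands then run over each edge three times in total.

\begin{lem}\label{weave}
Let $G$ be a graph with relations of size $n$, with at least one edge and with solution space $\Pi$. There are a woven graph $\Gamma$ with $n^{O(1)}$ vertices, an integer $N\ge1$ and a map $\pi\colon\Gamma\to G$, surjective on $H_1$, such that
\begin{enumerate}
\item $|\pi^*h|_\Gamma=N|h|_G$ for all $h\in H^1(G;\R)$;
\item some set of strands is a basis for the annihilator of $\pi^*\Pi$ in $H_1(\Gamma;\R)$.
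\end{enumerate}
\end{lem}

\begin{proof}
Thicken $G$ to an orientable surface $Q$, with a disc for each vertex and a band for each edge. Draw two copies of each relation as closed curves in general position in $Q$, running along the bands in disjoint parallel arcs. Each band contains an even number of arcs. By adding curves that run along a single band and back, we may arrange that every band contains exactly $N$ arcs, where $2\le N=O(n)$.

Consider a vertex disc, and let $k$ be the number of arcs entering it. We may assume that they cross a collar of its boundary radially, and that they have $O(k^2)$ crossings further inside. Add $k$ concentric circles in the collar.

Let $\Gamma$ be the union of all these curves, with a vertex at each crossing. It is connected and 4-valent, and has polynomially many vertices. Let $\pi$ be the inclusion into $Q$ followed by the retraction to $G$. The strands are the curves that we drew, together with the boundary curves of a regular neighbourhood of $\Gamma$ in $Q$. At each vertex, the former account for the two straight turns and the latter for the four corners.

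The outermost circles, joined by one arc through each band, cut $Q$ into discs and boundary collars. Since $\Gamma$ is connected, it too cuts $Q$ into discs and boundary collars. So $\pi_*$ is surjective on $H_1$, and its kernel is generated by the strands that bound complementary discs. These strands and the drawn relations span the annihilator of $\pi^*\Pi$. This proves (2).

For (1), we use \eqref{flow}. A cycle on $\Gamma$ with coefficients in $[-1,1]$ projects to a cycle on $G$ with coefficients in $[-N,N]$. It remains to lift any cycle $c$ of the latter kind to one of the former kind.

Give each arc in the band of $e$ the coefficient $c(e)/N$. At a vertex disc, the $k$ radial arcs then carry inward flows $f_1,\dots,f_k$, with $|f_j|\le1$ and $\sum_jf_j=0$. Let the $j$th arc deliver $f_j/k$ to each of the $k$ circles as it crosses it. The amounts delivered to one circle sum to zero and have total absolute value at most $1$. So they can be routed around that circle with coefficients in $[-1,1]$. Give the edges inside the innermost circle coefficient zero. This is the required lift.
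\end{proof}

\subsection{The link exterior of a woven graph}
Embed the complete graph $K_4$ in $S^3$ as the 1-skeleton of a tetrahedron, and remove a small open ball around each vertex. What remains is a four-holed 3-sphere containing six arcs. Take one copy for each vertex of a woven graph $\Gamma$. Its boundary spheres correspond to the half-edges at that vertex, and its arcs to the turns.

For each edge of $\Gamma$, glue the two corresponding spheres by an orientation-reversing homeomorphism that matches up the ends of the arcs as the strands do. The result is a closed oriented 3-manifold $Y$ containing a link $L$, with one component for each strand. There is a natural map $Y\to\Gamma$. It is an isomorphism on $H_1$ and takes each component of $L$ to the homotopy class of its strand.

Let $X$ be the exterior of $L$. Then $H^1(\Gamma)=H^1(Y)$ is the subgroup of $H^1(X)$ consisting of the classes that vanish on all meridians. Each edge $e$ gives a pair of pants $P_e\subset X$, and the class of a cochain $a$ is dual to $\sum_e a(e)[P_e]$. These pairs of pants cut $X$ into \emph{blocks}.

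Each block is the double of a regular ideal octahedron along alternate faces. It follows that $X$ is hyperbolic \cite[Section 3]{CT}. We need only that $X$ is irreducible and has incompressible boundary.

\begin{lem}\label{pants}
For all $h\in H^1(\Gamma;\R)$, we have $x_X(h)=|h|_\Gamma$.
\end{lem}

\begin{proof}
By homogeneity and continuity, we may assume that $h$ is integral. If $a$ is an integral cochain representing $h$, then $|a(e)|$ suitably oriented copies of each $P_e$ form a dual surface. Hence $x_X(h)\le|h|_\Gamma$.

For the converse, let $S$ be a surface dual to $h$ with $\chi_-(S)=x_X(h)$. Spheres and discs are trivial in $H_2(X,\partial X)$, so we discard them whenever they appear.

\medskip
\textbf{Step 1: Making the boundary meridional.} Cap off any curves of $\partial S$ that are inessential in $\partial X$. Then join adjacent oppositely oriented curves by annuli, until the curves on each torus are coherently oriented. Neither operation increases $\chi_-$. Since $h$ vanishes on every meridian, the remaining curves are meridians. After an isotopy, they are disjoint from every $\partial P_e$. So we may assume that $S$ meets the $P_e$ transversely in closed curves.

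\medskip
\textbf{Step 2: Moving the surface into the blocks.} Suppose that some intersection curve bounds a disc in $P_e$. Compressing $S$ along an innermost such disc removes that curve and does not increase $\chi_-$.

Otherwise, every curve of $S\cap P_e$ is parallel to a component of $\partial P_e$, because $P_e$ is a pair of pants. Choose one that cuts off an annulus $A\subset P_e$ with interior disjoint from $S$. Cut $S$ along this curve and attach two parallel copies of $A$, one on each side of $P_e$. This preserves the relative homology class and the Euler characteristic. The new boundary curves are meridians, so no disc component is created. Hence $\chi_-$ is unchanged, and there is one intersection curve fewer.

Repeating these moves, we may assume that each component of $S$ lies in a block.

\medskip
\textbf{Step 3: Estimating one component.} Let $S'$ be a component of $S$, and view its block as a subset of $S^3-K_4$. Cap off $\partial S'$ with meridian discs of the edges. This gives a closed connected surface in $S^3$, one side of which contains $j\le2$ vertices of $K_4$. That side provides a homology, relative to $\partial X$, between $S'$ and a signed sum of $j$ pairs of pants.

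The closed surface meets each of the $j(4-j)$ edges that join vertices on opposite sides. So for $j=1$ or $2$,
\[
-\chi(S')\ge|\partial S'|-2\ge j(4-j)-2=j.
\]
Thus $\chi_-(S')\ge j$, and this is also true when $j=0$.

Summing over the components, we obtain a cochain $a$ with $[S]=\sum_ea(e)[P_e]$ and $\sum_e|a(e)|\le\chi_-(S)$. As $H^1(\Gamma)\to H^1(X)$ is injective, $a$ represents $h$. Hence $|h|_\Gamma\le x_X(h)$.
\end{proof}

\subsection{Closing up the boundary}

\begin{proof}[Proof of Theorem \ref{realise}]
We may assume that $G$ has an edge, since attaching a leaf changes nothing. Take $\Gamma$ from Lemma \ref{weave}, and form $Y$, $L$ and $X$ as above. Call a component of $L$ \emph{selected} if its strand belongs to the basis in Lemma \ref{weave}(2).

Attach a trefoil exterior $E_i$ to the boundary torus of each component $L_i$. Glue the null-homologous slope of $E_i$ to a longitude of $L_i$ if $L_i$ is selected, and to its meridian otherwise. Call the result $M$. It is a union of irreducible manifolds along incompressible tori, so it is irreducible.

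\medskip
\textbf{Step 1: The cohomology.} Each $E_i$ is a homology solid torus. So restriction identifies $H^1(M;\R)$ with the space of classes $h\in H^1(X;\R)$ that vanish on all the chosen slopes.

For any class $h$ on $X$, its values $u_i$ on the meridians satisfy $\sum_iu_i[L_i]=0$ in $H_1(Y;\R)$. In our case $u_i=0$ for the unselected components, and the selected components are linearly independent. So all $u_i$ vanish, and $h$ lies in $H^1(\Gamma;\R)$. The remaining conditions say that $h$ vanishes on the selected strands. Hence $H^1(M;\R)\cong\pi^*\Pi\cong\Pi$.

\medskip
\textbf{Step 2: The norm.} By \eqref{additive} and Lemmas \ref{weave} and \ref{pants},
\[
x_M(h)=N|h|_G+\sum_ix_{E_i}(h|_{E_i}).
\]
The last sum is the required seminorm $y$.

\medskip
\textbf{Step 3: The triangulation.} Fix a triangulation of the four-holed 3-sphere in which the six arcs are simplicial and each boundary sphere is the suspension of a triangle, with the ends of the arcs at the vertices of that triangle. Every permutation of these three points is induced by simplicial symmetries of both orientations. So all the gluings can be made simplicial.

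After a bounded number of subdivisions, we obtain a triangulation of $X$ whose size is linear in that of $\Gamma$. Each boundary torus has a simplicial meridian and a simplicial longitude meeting it once. To attach a fixed triangulation of $E_i$, insert a copy of $T^2\times[0,1]$. Triangulate two vertical annuli joining the two curves to their counterparts in $\partial E_i$, and cone off the complementary ball. This adds a linear number of tetrahedra in total.
\end{proof}

\section{Fibred classes}

We conclude by proving Theorem \ref{fibring}. As in \cite{AHT}, truth values will be encoded by signs in a cohomology class.

Call a non-zero integral class \emph{fibred} if it is induced by a fibration over the circle, possibly with disconnected fibres. We use two standard facts. First, if $P$ is a planar surface with at least three boundary components, then a class on $P\times S^1$ is fibred exactly when it is non-zero on the circle factor.

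Second, suppose that a closed orientable irreducible 3-manifold, not a torus bundle, is cut along disjoint incompressible tori. Then a class is fibred if and only if its restriction to every piece is fibred; see \cite[Theorem 4.2]{EN}. Indeed, the tori can be made transverse to any fibration \cite{Thu}. Conversely, fibrations of adjacent pieces induce cohomologous, and hence isotopic, fibrations of their common torus.

\begin{lem}\label{sign}
Let $Z$ be the exterior of the two-bridge link with parameters $(12,5)$. It has meridians $a$ and $b$, one on each component, such that a class $h\in H^1(Z;\Z)$ is fibred if and only if $h(a)h(b)<0$.
\end{lem}

\begin{proof}
The standard presentation of a two-bridge link group \cite[Chapter 12]{BZ} gives
\[
\pi_1(Z)=\langle a,b\mid awa^{-1}w^{-1}\rangle,\qquad
w=bab^{-1}a^{-1}baba^{-1}b^{-1}ab.
\]
Trace the relator in $\Z^2$, with $a=(1,0)$ and $b=(0,1)$. The word $w$ visits
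\[
(0,0),(0,1),(1,1),(1,0),(0,0),(0,1),(1,1),(1,2),(0,2),(0,1),(1,1),(1,2).
\]
The cyclic relator visits these points and their translates by $(1,0)$. Their convex hull is $[0,2]^2$. The corners $(0,2)$ and $(2,0)$ are visited once each, and the other two corners twice each.

Suppose that $h(a)$ and $h(b)$ are non-zero. Brown's criterion \cite[Section 4]{Bro} says that $\ker h$ is finitely generated if and only if $h$ attains its maximum and its minimum exactly once along the cyclic relator. Here this happens exactly when $h(a)h(b)<0$. By Stallings' theorem \cite{Sta}, it is equivalent to $h$ being fibred.

Finally, the fibred classes are the integral points of an open cone \cite{Thu}. Since no class with $h(a)h(b)>0$ is fibred, no class with $h(a)h(b)=0$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fibring}]
The following problem, \textsc{Set splitting}, is \NP-complete \cite{GJ}. Given a family of three-element subsets of a finite set, can signs be assigned to the elements so that every triple contains both signs? We may assume that the incidence graph of elements and triples is connected, since two components can be joined by a new triple containing one new element.

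We use the following oriented pieces.
\begin{enumerate}
\item For each element $i$, a product $V_i$ of a planar surface and a circle. It has one boundary torus for each triple containing $i$, and two spare tori.
\item For each triple $C$, a product $W_C$ of a pair of pants and a circle. It has one boundary torus for each $i\in C$.
\item For each pair $i\in C$, a copy $Z_{i,C}$ of $Z$, and a product $U_{i,C}$ of a pair of pants and a circle.
\end{enumerate}
Glue one torus of $Z_{i,C}$ to $V_i$, taking $a$ to the circle factor. Glue the other to $U_{i,C}$, taking $b$ to the circle factor. Glue a second torus of $U_{i,C}$ to $W_C$, taking the circle factor to the corresponding oriented boundary curve of the pair of pants. The third torus of $U_{i,C}$ is spare. In each case use a fixed orientation-reversing gluing map.

Let $M_0$ be the resulting manifold, and let $M$ be its double along the spare tori. Then $M$ is closed, orientable and irreducible, and can be triangulated in polynomial time. It is not a torus bundle, because its fundamental group contains a non-abelian free group.

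Suppose that $h$ is a fibred class on $M$. Let $v_i$ and $u_{i,C}$ be its values on the circle factors of $V_i$ and $U_{i,C}$. By Lemma \ref{sign}, $v_iu_{i,C}<0$. The pair of pants in $W_C$ gives $\sum_{i\in C}u_{i,C}=0$. So the three numbers $v_i$ with $i\in C$ do not all have the same sign, and the instance has a solution.

Conversely, let $v_i=\pm1$ be a solution. For each $C$, choose $u_{i,C}\in\{\pm1,\pm2\}$, of sign opposite to $v_i$, with sum zero. The pair $(v_i,u_{i,C})$ determines a class on $Z_{i,C}$. On $W_C$, take the class with values $u_{i,C}$ on the boundary curves of the pair of pants and value $1$ on the circle factor.

On each $V_i$ and $U_{i,C}$, this prescribes classes on all the tori that are not spare, and they agree on the circle factor. They extend over that piece, because the value on one spare boundary curve can be chosen to make the sum over the boundary curves zero. By the Mayer--Vietoris sequence, all these classes come from a class on $M_0$. Pull it back by the folding map $M\to M_0$. The result is fibred on every piece, so $M$ fibres over the circle.
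\end{proof}

\end{document}
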